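# A short proof of the convergence theorems for twist deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Heins and Waldmann proved that, under an equicontinuity condition, Drinfeld's universal deformation formula converges on entire and on analytic vectors, is continuous there, and is holomorphic in ħ. We give one short, self-contained proof of both theorems. The idea is to let the Lie algebra act on seminorms, through a single operation $D$. The seminorms defining analytic vectors are then power series in $D$, and the preparatory theory reduces to three termwise inequalities. We also settle an ambiguity in the statement for analytic vectors.

## 1. Previous results and what is new

A Drinfeld twist $F_\hbar$ of a Lie algebra $\mathfrak g$ deforms any product $\mu$ on which $\mathfrak g$ acts by derivations into the formal product $\mu\circ F_\hbar$ [2]. Giaquinto and Zhang [4] asked for non-formal versions of this construction. Esposito, Heins and Waldmann [3, §§3.1–3.2] proved two general convergence theorems, stated below as Theorems A and B. They work on weighted versions of Nelson's analytic vectors [8] and Goodman's entire vectors [5]. For related work on strict deformation quantization see [6, 7, 9]. I know of no proof of these two theorems other than the one in [3].

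The new contribution is the proof in Section 3. It uses no result from [3], and it replaces the ingredients of the original proof as follows.

| Task | In [3] | Here |
|---|---|---|
| $\mathfrak g$ acts continuously on analytic vectors | Extend each seminorm holomorphically in the radius, differentiate, and use continuity of differentiation on a disc | The identity $D\circ D^k=D^k\circ D$, with no analysis and no change of radius |
| Summing the series | Prove that the spaces of analytic vectors are complete, then pass to a projective limit | Sum in the given space and interchange two nonnegative sums |
| Estimating $\mu$ | A noncommutative higher Leibniz formula, indexed by shuffles | The first-order Leibniz rule and Pascal's rule |
| Convergence, continuity and holomorphy | Separate arguments for the two theorems, using the hypothesis on a doubled disc | One bilinear map on $\ell^1$, for both theorems, on the given disc |

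The product estimate in part (c) of our lemma, and the binomial bound behind its constant $2^R$, appear in [3]. Some such estimate is unavoidable, because the case $F_\hbar=1\otimes1$ of the theorems asserts the continuity of $\mu$ on analytic vectors. The operation $D$ is in the spirit of Nelson's calculus of absolute values [8]. The summation argument is the familiar one for series in $L^1$.

Section 4 gives two new counterexamples concerning the quantifiers in Theorem B. They are not used in the proof.

## 2. Definitions and statements

Let $\mathfrak g$ be a finite-dimensional real Lie algebra with a norm and closed unit ball $B$. All other vector spaces are complex. A *module* is a locally convex space on which $\mathfrak g$ is represented by continuous operators. We write $\operatorname{cs}(V)$ for the set of continuous seminorms on $V$.

**Analytic vectors.** Fix an order $R\ge0$ and put $c_k=k!^{R-1}$. For a module $V$, a seminorm $q\in\operatorname{cs}(V)$ and $r>0$, set
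$$
p_{r,q}(v)=\sum_{k\ge0}c_k\,r^k\sup_{\xi_1,\dots,\xi_k\in B}q(\xi_1\cdots\xi_kv)\ \in[0,\infty].
$$
This is nondecreasing in $r$, and $q\le p_{r,q}$.

For $0<\rho\le\infty$, let $A_\rho(V)$ consist of the vectors on which all $p_{r,q}$ with $r<\rho$ are finite. These seminorms define its topology. In the notation of [3], $A_\rho$ is $\mathscr A_{R,\rho}$, and $A_\infty$ is the space $\mathscr E_R$ of entire vectors.

**Tensor products.** These are algebraic and carry the projective topology, defined by the seminorms
$$
(a\otimes b)(z)=\inf\Big\{\sum_i a(v_i)b(w_i): z=\sum_i v_i\otimes w_i\Big\}.
$$
We allow infinite values, with $0\cdot\infty=0$. By the triangle inequality, every seminorm $Q$ on a tensor product satisfies
$$
Q(v\otimes w)\le a(v)b(w)\ \text{ for all }v,w\quad\Longrightarrow\quad Q\le a\otimes b. \tag{1}
$$

**Triples.** A *triple* consists of modules $V,W,X$ and a linear map $\mu:V\otimes W\to X$. It is *continuous* if $\mu$ is continuous. It is *malleable* if
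$$
\xi\,\mu(v\otimes w)=\mu(\xi v\otimes w)+\mu(v\otimes\xi w)\qquad(\xi\in\mathfrak g).
$$
It is *inductive* if the following two conditions hold.

- The spaces $V,W,X$ are the locally convex inductive limits of directed families of invariant subspaces $V_\alpha,W_\beta,X_\gamma$ with continuous inclusions. As in [3], each of these *steps* is a module in its own topology.
- For all $\alpha,\beta$ there is a $\gamma$ such that $\mu$ maps $V_\alpha\otimes W_\beta$ continuously to $X_\gamma$.

In this case the space of analytic vectors is $A(V)=\varinjlim_{\rho,\alpha}A_\rho(V_\alpha)$, where $\rho>0$ decreases and $\alpha$ increases. The connecting inclusions are continuous, since continuous seminorms restrict to continuous seminorms.

**The deformation.** Let $F_n\in U(\mathfrak g)\otimes U(\mathfrak g)$ for $n\geq 0$, and put
$$
F_\hbar=\sum_{n\ge0}\frac{\hbar^n}{n!}F_n,\qquad
\mu_\hbar(z)=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\mu(F_nz). \tag{2}
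$$
The hypothesis of both theorems is an estimate of the form
$$
\frac{s^n}{n!}\,(p_{r,a}\otimes p_{r,b})\big(F_n(v\otimes w)\big)\le C\,p_{tr,a'}(v)\,p_{tr,b'}(w)\qquad\text{for all }n\ge0. \tag{E}
$$
In [3] it is stated for $\hbar$ in a compact set $K$, with holomorphy asserted over the interior of $K$. That estimate is (E) with $s=\max_K|\hbar|$, and the interior of $K$ lies in the disc $\mathbb D_s=\{|\hbar|<s\}$.

A map is *Fréchet holomorphic* if it is continuous and holomorphic along every complex affine line (see [1]).

**Theorem A (entire vectors).** *Let $\mu:V\otimes W\to X$ be a continuous malleable triple, with $X$ sequentially complete and Hausdorff. Suppose that for all $r,s>0$, $a\in\operatorname{cs}(V)$ and $b\in\operatorname{cs}(W)$ there are $a'\in\operatorname{cs}(V)$, $b'\in\operatorname{cs}(W)$ and $t,C>0$ such that (E) holds for all $v\in A_\infty(V)$ and $w\in A_\infty(W)$.*

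*Then for every $\hbar\in\mathbb C$ the series $\mu_\hbar$ converges and makes $(A_\infty(V),A_\infty(W),A_\infty(X))$ a continuous triple. The map*
$$
\mathbb C\times\big(A_\infty(V)\otimes A_\infty(W)\big)\to A_\infty(X),\qquad(\hbar,z)\mapsto\mu_\hbar(z),
$$
*is Fréchet holomorphic.*

For an inductive triple, fix $\alpha,\beta$ and $r_1,r_2,s\in(0,\infty)$, and put
$$
r_0(t)=2^{-R}\min(r_1,r_2)/t .
$$
Call $t>0$ *admissible* if for all $a\in\operatorname{cs}(V_\alpha)$ and $b\in\operatorname{cs}(W_\beta)$ there are $a'\in\operatorname{cs}(V_\alpha)$, $b'\in\operatorname{cs}(W_\beta)$ and $C>0$ such that (E) holds for all $r<r_0(t)$, $v\in A_{r_1}(V_\alpha)$ and $w\in A_{r_2}(W_\beta)$.

**Theorem B (analytic vectors).** *Let $\mu:V\otimes W\to X$ be an inductive malleable triple, with every $X_\gamma$ sequentially complete and Hausdorff. Suppose that an admissible constant exists for all $\alpha,\beta,r_1,r_2,s$.*

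*Then for every $\hbar\in\mathbb C$ the series $\mu_\hbar$ converges and makes $(A(V),A(W),A(X))$ an inductive triple. For all $\alpha,\beta,r_1,r_2,s$ there are an index $\gamma$ and an admissible $t$ such that*
$$
\mathbb D_s\times\big(A_{r_1}(V_\alpha)\otimes A_{r_2}(W_\beta)\big)\to A_{r_0(t)}(X_\gamma),\qquad(\hbar,z)\mapsto\mu_\hbar(z),
$$
*is Fréchet holomorphic.*

**The constant $t$ in Theorem B.** The wording in [3] leaves two points implicit.

First, $t$ is introduced there after the seminorms $a,b$. However, the conclusion names a single space of radius $r_0(t)$, the proof uses one $t$ for all seminorms, and all the applications take $t=2$. So $t$ must be read as independent of $a,b$.

Second, the proof in [3] applies (E) on the range $r<\min(r_1,r_2)/t$. This may require enlarging $t$. We obtain the radius $r_0(t)$ for every $t$ for which (E) is available on that range, and in particular for $2^R$ times any admissible constant.

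Section 4 shows that the statement becomes false if $t$ may depend on the seminorms, or if the radius $r_0(t)$ is claimed for every admissible $t$. Neither point arises in Theorem A.

## 3. The proof

For a continuous seminorm $q$ on a module, define
$$
(Dq)(v)=\sup_{\xi\in B}q(\xi v).
$$
If $\eta_1,\dots,\eta_d$ is a basis of $\mathfrak g$, then $Dq$ is at most a constant times $\sum_i q\circ \eta_i$. Hence **$Dq$ is again a continuous seminorm**. Iterating gives $D^kq(v)=\sup_{\xi_i\in B}q(\xi_1\cdots\xi_kv)$, so
$$
p_{r,q}=\sum_{k\ge0}c_k\,r^k\,D^kq .
$$

**Lemma.** *Let $X$ be a module, $q\in\operatorname{cs}(X)$ and $r>0$.*

*(a) For $\xi\in B$ and $x\in X$, we have $p_{r,q}(\xi x)\le p_{r,Dq}(x)$.*

*(b) If $x=\sum_nx_n$ converges in $X$, then $p_{r,q}(x)\le\sum_np_{r,q}(x_n)$.*

*(c) Let $\mu:V\otimes W\to X$ be malleable. If $a\in\operatorname{cs}(V)$ and $b\in\operatorname{cs}(W)$ satisfy $q\circ\mu\le a\otimes b$, then*
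$$
p_{r,q}\circ\mu\le p_{2^Rr,a}\otimes p_{2^Rr,b}.
$$

*Proof.* In each case we prove an inequality for $D^kq$, multiply it by $c_kr^k$, and sum over $k$. All terms are nonnegative, so the sums may be rearranged.

(a) We have $D^kq(\xi x)\le D^{k+1}q(x)=D^k(Dq)(x)$.

(b) Since $D^kq$ is a continuous seminorm, $D^kq(x)\le\sum_nD^kq(x_n)$.

(c) We claim that, for all $v$ and $w$,
$$
D^kq\big(\mu(v\otimes w)\big)\le\sum_{i+j=k}\binom ki D^ia(v)\,D^jb(w).
$$
For $k=0$ this is the assumption. If it holds for $k$, apply it to both terms of $\xi\mu(v\otimes w)=\mu(\xi v\otimes w)+\mu(v\otimes\xi w)$ and take the supremum over $\xi\in B$. This gives
$$
D^{k+1}q\big(\mu(v\otimes w)\big)\le\sum_{i+j=k}\binom ki\Big(D^{i+1}a(v)\,D^jb(w)+D^ia(v)\,D^{j+1}b(w)\Big),
$$
which is the claim for $k+1$ by Pascal's rule. For $i+j=k$ we have
$$
c_k\binom ki=\binom ki^{R}c_ic_j\le 2^{Ri}c_i\cdot2^{Rj}c_j .
$$
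Summing therefore gives $p_{r,q}(\mu(v\otimes w))\le p_{2^Rr,a}(v)\,p_{2^Rr,b}(w)$. Now apply (1), on $V\otimes W$ or on the tensor product of any two subspaces. ∎

**Proof of Theorems A and B.** By (a), $A_\rho$ of a module is again a module. The same follows for the limits $A(V),A(W),A(X)$, because an operator that acts continuously on every step is continuous on the inductive limit. It remains to study $\mu_\hbar$. Fix $s>0$.

*Common notation.* For Theorem A, put $r_0=r_1=r_2=\infty$.

For Theorem B, fix $\alpha,\beta,r_1,r_2$. Choose $\gamma$ so that $\mu:V_\alpha\otimes W_\beta\to X_\gamma$ is continuous, and call these three steps $V,W,X$. Take an admissible $t_0$, and put $t=2^Rt_0$ and $r_0=r_0(t)$. The right side of (E) is nondecreasing in $t$. So $t$ is admissible, and (E) holds with this $t$ at all radii below $r_0(t_0)=2^Rr_0$.

In both cases put
$$
Z=A_{r_1}(V)\otimes A_{r_2}(W),\qquad M_n=\frac{s^n}{n!}\,\mu\circ F_n:Z\to X .
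$$

*The estimate.* Let $q\in\operatorname{cs}(X)$ and $0<r<r_0$. Since $\mu$ is continuous, we can choose $a,b$ as in (c). Apply (c), then (E) at radius $2^Rr$, and then (1). This gives, for all $n$ and all $z\in Z$,
$$
q(M_nz)\le p_{r,q}(M_nz)\le P(z),\qquad\text{where }P=C\,p_{2^Rtr,a'}\otimes p_{2^Rtr,b'} .
$$
The seminorm $P$ is continuous on $Z$, because $2^Rtr<\min(r_1,r_2)$.

As $q$ is arbitrary and $X$ is sequentially complete and Hausdorff, the series
$$
T(\lambda,z)=\sum_n\lambda_nM_nz
$$
has a unique sum in $X$ for every $\lambda\in\ell^1$. By (b),
$$
p_{r,q}\big(T(\lambda,z)\big)\le\|\lambda\|_1\,P(z).
$$
Thus **$T:\ell^1\times Z\to A_{r_0}(X)$ is a continuous bilinear map**.

*Conclusion.* Let $\delta_n$ be the unit vectors of $\ell^1$. The power series $e(\hbar)=\sum_n(\hbar/s)^n\delta_n$ defines a holomorphic curve $\mathbb D_s\to\ell^1$. Applying $T(\cdot,z)$ to it shows that the series $\mu_\hbar(z)$ in (2) converges in $A_{r_0}(X)$, and that
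$$
\mu_\hbar(z)=T\big(e(\hbar),z\big).
$$
This is continuous in $(\hbar,z)$. By bilinearity and continuity of $T$, its complex derivative in any direction $(h,y)$ exists and equals $h\,T(e'(\hbar),z)+T(e(\hbar),y)$. So the map is Fréchet holomorphic on $\mathbb D_s\times Z$. Since $s$ is arbitrary, Theorem A follows.

In Theorem B, the value $\mu_\hbar(z)$ does not depend on the choices made, because any two steps $X_\gamma$ lie continuously in a common Hausdorff step. So $\mu_\hbar$ is well defined on the tensor product of the full spaces of analytic vectors. Taking $s>|\hbar|$, we have shown that it maps each $A_{r_1}(V_\alpha)\otimes A_{r_2}(W_\beta)$ continuously into some $A_{r_0}(X_\gamma)$. Hence it defines an inductive triple. ∎

## 4. The two points about $t$ are necessary

In both examples each inductive system has a single step.

### 4.1. The constant cannot depend on the seminorms

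Take $R=0$. Let $V=W=X=\mathbb C[[x,y]]$, with its usual product and the Fréchet topology given by
$$
q_N\Big(\sum f_{ij}x^iy^j\Big)=\max_{i,j\le N}|f_{ij}|,\qquad N\ge1 .
$$
Let $\mathfrak g$ have the basis $E=\partial_x$, $H=x\partial_x$, $L=y\partial_y$, with the corresponding $\ell^1$ norm. Then $Dq=\max(q\circ E,\,q\circ H,\,q\circ L)$. Take $F_\hbar=\exp(\hbar H\otimes L)$, which is a Drinfeld twist because $H$ and $L$ commute.

By induction, $D^kq_N(f)$ is a maximum of fixed nonnegative multiples of the $|f_{ij}|$ with $i\le N+k$ and $j\le N$. Therefore
$$
D^kq_N(H^nf)\le(N+k)^nD^kq_N(f),\qquad D^kq_N(L^ng)\le N^nD^kq_N(g).
$$
Using $(sN(N+k))^n/n!\le e^{sN^2}e^{sNk}$, we obtain for all $r$ and $n$
$$
\frac{s^n}{n!}\,p_{r,q_N}(H^nf)\,p_{r,q_N}(L^ng)\le e^{sN^2}\,p_{tr,q_N}(f)\,p_{tr,q_N}(g),\qquad t=e^{sN}.
$$
Every continuous seminorm is bounded by a multiple of some $q_N$. So the hypothesis of Theorem B holds if $t$ is allowed to depend on the seminorms.

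The conclusion fails. From $Dq_N\le(N+1)q_{N+1}$ we get $D^kq_N\le k!\binom{N+k}{k}q_{N+k}$. Hence every series with bounded coefficients lies in $A_1(X)$. In particular this holds for $f=\sum_ix^i$ and $g=\sum_jy^j$. At $\hbar=1$, their deformed product, summed in $X$, is
$$
u=\sum_{i,j}e^{ij}x^iy^j .
$$
We have $D^kq_N(u)\ge q_N(E^ku)\ge k!\,e^{kN}$, so $p_{r,q_N}(u)=\infty$ whenever $re^N\ge1$. Thus $u$ lies in no $A_\rho(X)$ with $\rho>0$.

### 4.2. An admissible constant may have to be enlarged

Take $R=1$, $\mathfrak g=\mathbb R$ and $V=W=X=\mathbb C$, with $\mu$ the multiplication. Let $1\in\mathfrak g$ act by $1$ on $V$ and $W$, and by $2$ on $X$. This triple is malleable. Take $F_\hbar=1\otimes1$. Then $t=1$ is always admissible, so Theorem B applies.

Now let $r_1=r_2=1$ and $q=|\cdot|$. On $V$ and $W$ we have $p_{r,q}=q/(1-r)\le4q$ for $r<3/4$. So $t=2/3$ is also admissible, with $r_0(t)=3/4$. But on $X$ we have $p_{1/2,q}(1)=\infty$. Hence $\mu_\hbar(1\otimes1)=1$ does not lie in $A_{3/4}(X)$.
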